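# A short proof that the Frenkel–Mukhin algorithm fails

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakai and Nakanishi proved that the Frenkel–Mukhin algorithm for $q$-characters fails for the monomial $Y_{1,q^4}Y_{2,q}Y_{3,q^{-2}}$ in type $C_3$. We give a short proof that has no case analysis and computes no expansion. The same argument gives a counterexample for every simple Lie algebra of rank at least two.

## 1. Introduction

Frenkel and Mukhin [FM, §5.5] gave an algorithm intended to compute the $q$-character of a simple finite-dimensional $U_q(\hat{\mathfrak g})$-module from its highest monomial $m_+$. They proved that it works when $m_+$ is the only dominant monomial of the $q$-character. They conjectured that it never fails and always returns the $q$-character [FM, Conjecture 5.8]. Nakai and Nakanishi disproved this.

**Theorem 1** ([NN, Theorem 4.1]). *In type $C_3$, the algorithm fails for*
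$$m_+=Y_{1,q^4}Y_{2,q}Y_{3,q^{-2}},$$
*whichever order of the weights is used.*

**Previous work.** The only earlier proof of Theorem 1 that I know is the original one. It shows that a certain monomial $m_4$ is generated, and that $m_4$ can pass the algorithm's test only if another monomial $m_5$ is generated. It then excludes, one at a time, the six routes from $m_+$ to $m_5$. Nine $\mathfrak{sl}_2$-expansions are written out, and two more are left to the reader. An example in type $D_4$ is stated as an exercise.

Hernandez and Leclerc [HL, Example 5.6] found a smaller counterexample to the conjecture, namely $Y_{1,1}^2Y_{2,q^3}$ in type $A_2$. They compare the output of the algorithm with the true $q$-character, which they obtain from a tensor factorization of the simple module. For type $C_3$ they refer to [NN].

**What is new.** We keep the witness $m_4$ of [NN] and the three steps leading to it. A count of string endpoints replaces all the expansions by three linear bounds. One of these bounds then gives the contradiction directly, so that neither $m_5$ nor its six routes need be considered. Only the definition of the algorithm is used.

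Section 2 recalls that definition, and Section 3 proves Theorem 1. Section 4, which is not needed for Theorem 1, applies the same argument to a family that contains the $C_3$, $D_4$ and $A_2$ examples and has members in every type of rank at least two.

The idea of following only a few of the variables $A_{i,a}$ comes from the truncated $q$-characters of [HL, MY2]. The lemma in Section 3 is elementary and I do not claim it as new; see [MY1, §3.1] for a related statement.

## 2. The algorithm

We use the conventions of [FM, NN], with $q$ not a root of unity, Cartan matrix $(C_{ij})$, and $q_i=q^{d_i}$. **From now on $Y_{i,r}$ and $A_{i,r}$ stand for $Y_{i,q^r}$ and $A_{i,q^r}$.** Thus
$$
A_{i,r}^{-1}=Y_{i,r-d_i}^{-1}Y_{i,r+d_i}^{-1}\prod_{j\sim i}Y_{j,r-e_{ji}}Y_{j,r-e_{ji}+2}\cdots Y_{j,r+e_{ji}}, \tag{1}
$$
where $j$ runs over the neighbours of $i$ in the Dynkin diagram and $e_{ji}=-C_{ji}-1$.

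The $A_{i,r}$ are multiplicatively independent. Indeed, in a nontrivial product of their powers, choose a factor with $r+d_i$ maximal; then $Y_{i,r+d_i}$ cannot cancel.

Let $u_{i,r}(m)$ be the exponent of $Y_{i,r}$ in a monomial $m$. The weight of $m$ is $\sum_{i,r}u_{i,r}(m)\,\omega_i$. We call $m$ *$i$-dominant* if $u_{i,r}(m)\ge0$ for all $r$.

**Expansions.** Let $m$ be $i$-dominant. The indices $r$ of its factors $Y_{i,r}$, taken with multiplicity, split uniquely into *strings* (arithmetic progressions of step $2d_i$) in *general position*: if the union of two of them is a string, then one contains the other. The $i$-expansion of $m$ is
$$
\varphi_i(m)=m\prod_{\text{strings}}\bigl(1+A_{i,t+d_i}^{-1}+A_{i,t+d_i}^{-1}A_{i,t-d_i}^{-1}+\cdots\bigr). \tag{2}
$$
Here $t$ is the largest element of the string, and the factor for a string with $l$ elements has $l+1$ terms. If $n\ne m$ occurs in $\varphi_i(m)$, we call $n$ an *$i$-child* of $m$, and $m$ an *$i$-parent* of $n$.

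**The run.** Each monomial $m$ carries a coefficient $s(m)$ and colours $s_i(m)$. Initially these are all $0$, except that $s(m_+)=1$. A monomial is *generated* once its coefficient is positive. The weights are visited in a sequence that starts at the weight of $m_+$ and descends compatibly with the usual partial order. At each weight, the generated monomials $m$ of that weight are treated as follows.

1. If some such $m$ has $s_i(m)<s(m)$ and is not $i$-dominant, the algorithm **fails** at $m$.
2. Otherwise, take each such $m$ and each $i$ with $\delta=s(m)-s_i(m)>0$. For each monomial $n$ occurring in $\varphi_i(m)$, say with coefficient $\nu$, add $\nu\delta$ to $s_i(n)$, and then replace $s(n)$ by $\max(s(n),s_i(n))$.

The run stops when no generated monomial has a later weight.

We need just two immediate properties of a run that does not fail.

* **(A)** Every generated monomial descends from $m_+$ through a chain of generated monomials, each a parent of the next.
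* **(B)** If a generated monomial has no generated $i$-parent, then it is $i$-dominant and all its $i$-children are generated.

Property (A) holds because new monomials arise only in step 2. For (B), the monomial still has $s_i=0<s$ when its weight is reached. It is therefore $i$-dominant by step 1, and it is $i$-expanded in step 2.

## 3. Proof of Theorem 1

**Lemma.** *Let $m$ be $i$-dominant and $k\ge1$. Then $mA_{i,r}^{-k}$ is an $i$-child of $m$ if and only if*
$$k\le u_{i,r-d_i}(m)-u_{i,r+d_i}(m).$$

*Proof.* Let $E$ be the number of strings with largest element $r-d_i$, and $F$ the number with smallest element $r+d_i$. By (2), $mA_{i,r}^{-k}$ is a child if and only if $k\le E$. The difference in the statement equals $E-F$, and general position forces $E=0$ or $F=0$. ∎

*Proof of Theorem 1.* In type $C_3$ we have $(d_1,d_2,d_3)=(1,1,2)$ and
$$
A_{1,3}^{-1}=\frac{Y_{2,3}}{Y_{1,2}Y_{1,4}},\qquad
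A_{2,2}^{-1}=\frac{Y_{1,2}Y_{3,2}}{Y_{2,1}Y_{2,3}},\qquad
A_{3,0}^{-1}=\frac{Y_{2,-1}Y_{2,1}}{Y_{3,-2}Y_{3,2}}.
$$
For integers $a,b,c\ge0$ put
$$
[a,b,c]=m_+A_{1,3}^{-a}A_{2,2}^{-b}A_{3,0}^{-c}
=Y_{1,2}^{\,b-a}Y_{1,4}^{\,1-a}\cdot Y_{2,-1}^{\,c}Y_{2,1}^{\,1-b+c}Y_{2,3}^{\,a-b}\cdot Y_{3,-2}^{\,1-c}Y_{3,2}^{\,b-c}.
$$
By the Lemma, the $1$-, $2$- and $3$-expansions of $[a,b,c]$, when defined, respectively raise
$$
a\ \text{ by up to }\ b-1,\qquad b\ \text{ by up to }\ 1-a+c,\qquad c\ \text{ by up to }\ 1-b. \tag{3}
$$

Suppose the run does not fail. By (A) and the independence of the $A_{i,r}$, a generated $i$-parent of $[a,b,c]$ is again such a triple, obtained by lowering the $i$th coordinate. In particular there is none if that coordinate is $0$. Hence (B) and (3) show that the run generates
$$
[0,0,0]\xrightarrow{\ 3\ }[0,0,1]\xrightarrow{\ 2\ }[0,2,1]\xrightarrow{\ 1\ }[1,2,1].
$$

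The monomial $[1,2,1]$ contains $Y_{2,3}^{-1}$, so by (B) it has a generated $2$-parent. This parent has $a=1$ and $b\le1$. By (A) it descends from $[0,0,0]$, and $b\le1$ all along its chain of ancestors. But by (3), $a$ cannot be raised while $b\le1$. This is a contradiction. ∎

**Remark.** We used (B) only at the four displayed monomials. So, as in [NN], the proof locates the failure: unless the run has already failed at an earlier weight, it fails at
$$[1,2,1]=Y_{1,2}\,Y_{2,-1}Y_{2,3}^{-1}\,Y_{3,2},$$
which is the monomial $m_4$ of [NN].

## 4. The same proof in every type

**Theorem 2.** *Let $i$ and $j$ be adjacent nodes of the Dynkin diagram of a simple Lie algebra $\mathfrak g$. Let $K$ be any set of neighbours of $j$ other than $i$, so that $0\le|K|\le2$. For each neighbour $k$ of $j$ put $h_k=\max(d_j,d_k)$. Then for every $p\in\mathbb Z$ and every order of the weights, the algorithm fails for*
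$$
m_+=Y_{i,\,p+h_i+d_i}\;Y_{j,\,p-d_j}^{\,2-|K|}\;\prod_{k\in K}Y_{k,\,p-h_k-d_k}.
$$

*Proof.* Consider the monomials
$$
m_+\,A_{i,p+h_i}^{-a}\,A_{j,p}^{-b}\prod_{k\in K}A_{k,p-h_k}^{-c_k}\qquad(a,b,c_k\ge0),
$$
and put $c=\sum_k c_k$. Distinct neighbours of $j$ are not adjacent. For each neighbour $k$ of $j$ we have $e_{jk}=h_k-d_j$ and $e_{kj}=h_k-d_k$. Formula (1) therefore gives the following exponents.

| $(l,r)$ | $u_{l,r-d_l}$ | $u_{l,r+d_l}$ | bound in the Lemma |
|---|---|---|---|
| $(i,\ p+h_i)$ | $b-a$ | $1-a$ | $b-1$ |
| $(j,\ p)$ | $2-\lvert K\rvert-b+c$ | $a-b$ | $2-\lvert K\rvert-a+c$ |
| $(k,\ p-h_k)$, $k\in K$ | $1-c_k$ | $b-c_k$ | $1-b$ |

Suppose the run does not fail. Starting from $m_+$, raise each $c_k$ from $0$ to $1$, then $b$ from $0$ to $2$, and then $a$ from $0$ to $1$. Each step raises a zero coordinate and respects the last column, so by (B) all these monomials are generated.

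The last one contains $Y_{j,p+d_j}^{-1}$. By (B) it has a generated $j$-parent, which has $a=1$ and $b\le1$. This contradicts (A), since $a$ cannot be raised while $b\le1$. ∎

The three counterexamples recalled in the introduction correspond to the three possible sizes of $K$.

| Type | $(i,j,p)$ | $K$ | $m_+$ | Source |
|---|---|---|---|---|
| $A_2$ | $(2,1,1)$ | $\varnothing$ | $Y_{1,0}^2Y_{2,3}$ | [HL, Example 5.6] |
| $C_3$ | $(1,2,2)$ | $\{3\}$ | $Y_{1,4}Y_{2,1}Y_{3,-2}$ | [NN, Theorem 4.1] |
| $D_4$ | $(1,2,0)$ | $\{3,4\}$ | $Y_{1,2}Y_{3,-2}Y_{4,-2}$ | exercise in [NN, §4] |

Other instances are $Y_{1,4}Y_{2,1}Y_{3,0}$ in type $A_3$, $Y_{1,0}^2Y_{2,5}$ in type $B_2$, and $Y_{1,0}^2Y_{2,7}$ in type $G_2$.

**Corollary.** *The Frenkel–Mukhin conjecture holds for a simple Lie algebra $\mathfrak g$ if and only if $\mathfrak g=\mathfrak{sl}_2$.*

*Proof.* In rank at least two, apply Theorem 2 with $K=\varnothing$. For $\mathfrak{sl}_2$, the first expansion is by construction the $q$-character of the simple module. It leaves every colour equal to its coefficient, so the run ends with no failure and no further change. ∎
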